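# Nonlinear Stability and Instability of Flows Perfectly Absorbed by a Complex δ-potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** A point absorber in a defocusing nonlinear waveguide supports perfectly absorbed flows of constant amplitude, flows with a symmetric or asymmetric dip, and a pinned black soliton. Zezyulin and Konotop found all of them spectrally stable, the nonuniform ones by numerical computation. Here we determine their stability under the full nonlinear dynamics, with no symmetry imposed on the perturbations. Only the subsonic constant-amplitude flows are orbitally stable. Every dip, the black soliton, and the sonic and supersonic constant-amplitude flows are orbitally unstable, even up to translations. The instability comes from a conserved quantity that incoming sound brings to the absorber and outgoing sound does not remove. We also obtain the Evans function of the dips in closed form. It proves that absorbed dips have no growing eigenmodes, and it gives the exact threshold and growth rate of the instability of lasing dips.

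## I. Introduction

A coherent perfect absorber supports a wave that has only incoming components [1]. This notion extends to nonlinear media, where it has been realized in a Bose–Einstein condensate depleted by an electron beam [2]. The basic model is the defocusing nonlinear Schrödinger equation with an imaginary δ-potential [3].

The symmetric steady flows of this model are plane waves and matched halves of gray solitons, see [4,5]. Zezyulin and Konotop [6] discovered a family of asymmetric flows, in which the density dip lies away from the absorber. They excluded growing eigenmodes of the constant-amplitude flows analytically, and found none for the other flows numerically. Kunimi and Danshita [5] simulated the symmetric states in a finite box with damping layers. They found the black soliton and the symmetric dips stable, and the plane waves stable only up to the speed of sound, in agreement with Landau's criterion. We know of no published proof of nonlinear stability or instability for any of these flows.

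In this paper we settle the question for all of them. We prove the threshold found in [5] for plane waves, which the eigenvalue analysis of [6] does not detect. We also prove the numerical statement of [6] about the spectrum of the dips. Nevertheless, all dips, including the black soliton, turn out to be nonlinearly unstable.

This behavior differs from the conservative case. Without an absorber, dark solitons are orbitally stable up to translations [7,8], and a real δ-potential leaves some black solitons stable [9]. Infrared instabilities are known, from simulations and linear theory, in supersonic white-hole flows [10]. An infrared enhancement of scattering on the symmetric dip was noticed in [4]. Among our tools, the exact linear modes of a gray soliton are known [11], the use of a higher-order conserved quantity follows Gallay and Pelinovsky [12], and weighted momentum (virial) estimates are standard, see e.g. [13].

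Section II introduces the model and its conservation laws. Section III states and proves the results, and Section IV concludes.

## II. The model

We study

$$
i\Psi_t=-\Psi_{xx}-i\gamma\delta(x)\Psi+|\Psi|^2\Psi \tag{1}
$$

with background amplitude $R>0$ and inward background current $J$. Absorption corresponds to $\gamma>0$, $J\ge0$, and lasing to $\gamma<0$, $J\le 0$. Set

$$
\kappa=\frac{\gamma}{\sqrt2R},\qquad v=\frac{J}{\sqrt2R^3}.
$$

Take $Rx/\sqrt2$ and $R^2t/2$ as new variables, again called $x$ and $t$, and write $\Psi=Re^{-i(2+v^2)t-iv|x|}w$. Let $s=\operatorname{sign}x$, and let $[\,\cdot\,]$ denote the jump at $x=0$. Then $w$ is continuous and

$$
iw_t=\mathcal F(w):=-w_{xx}+2ivs\,w_x+2(|w|^2-1)w\quad(x\ne0),\qquad [w_x]=-2i(\kappa-v)w(0). \tag{2}
$$

In these units the speed of sound is $2$ and the inflow speed is $2v$.

The flows of [6] are the following stationary solutions $W$ of (2). The *constant-amplitude flows* are $W=1$ with $v=\kappa$. The *dips* have $|v|<1$. With $a=\sqrt{1-v^2}$ and $p(x)=a\tanh a(x-x_0)$, they read

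$$
W=p-iv\ \ (x<0),\qquad W=C(p+iv)\ \ (x>0),\qquad v=\kappa\,\big(v^2+p(0)^2\big), \tag{3}
$$

where the unimodular constant $C$ makes $W$ continuous. A dip is asymmetric if $x_0\neq0$. The case $v=x_0=0$, $C=1$ is the black soliton, which we count among the dips. Since $|W(0)|<1$, every dip has $|v|<|\kappa|$.

Throughout, we write

$$
n=|w|^2,\qquad \eta=n-1,\qquad q=\operatorname{Im}(\bar ww_x),\qquad H[w]=\int(|w_x|^2+\eta^2)\,dx .
$$

The phase space $\mathcal X$ consists of the continuous functions with $\eta\in L^2$ and $w_x\in H^1(\mathbb R\setminus\{0\})$ that obey the jump condition in (2). The norm $\|w\|_\infty$ is bounded in terms of $H[w]$. For $m=1,2$ we use the usual distances

$$
d_m(w,W)=\|w-W\|_{L^\infty(-1,1)}+\|w_x-W_x\|_{H^{m-1}(\mathbb R\setminus\{0\})}+\big\||w|^2-|W|^2\big\|_{L^2}.
$$

The Cauchy problem for $\kappa>0$ is covered by standard semigroup theory [14]. Let $\mathcal D$ be the space of functions in $H^1(\mathbb R)\cap H^2(\mathbb R\setminus\{0\})$ that obey the jump condition, and let $\mathcal A=-\partial_x^2+2ivs\partial_x$ on $\mathcal D$. This operator is gauge equivalent to $-\partial_x^2-2i\kappa\delta-v^2$, so $-i\mathcal A$ generates a contraction semigroup on $L^2$.

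For $w_0\in\mathcal X$, the equation for $w-w_0$ contains the time-independent source $\mathcal F(w_0)\in L^2$ and a smooth nonlinearity. The latter maps $\mathcal D$ to itself, because $\eta_x$ is continuous at the origin. Hence there is a unique local solution with $w-w_0\in C(\mathcal D)\cap C^1(L^2)$, which depends continuously on the datum within $w_0+\mathcal D$. By the Moser and Gronwall inequalities, it continues as long as $\|w\|_\infty$ stays bounded.

If $\mathcal F(w_0)\in\mathcal D$, differentiation in time gives $w_t\in C(\mathcal D)\cap C^1(L^2)$. We call such solutions *regular*. Their data are dense in each class $w_0+\mathcal D$. Indeed, for large $\sigma>0$ the map $U\mapsto\mathcal F(w_0+U)-i\sigma U$ is a local diffeomorphism from $\mathcal D$ to $L^2$ near $U=0$. It suffices to take preimages of elements of $\mathcal D$ close to $\mathcal F(w_0)$.

For $x\neq0$, Eq. (2) gives the mass and momentum laws

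$$
\eta_t+(2q-2vs\eta)_x=0,\qquad q_t+\big(|w_x|^2-\eta^2-\operatorname{Im}\bar ww_t\big)_x=0, \tag{4}
$$

where

$$
\operatorname{Im}\bar ww_t=\tfrac12\eta_{xx}-|w_x|^2+2vsq-2n\eta. \tag{5}
$$

Where $w\neq0$, we put $w=\sqrt n\,e^{i\varphi}$ and $u=\varphi_x=q/n$. Then

$$
u_t=(\varphi_t)_x,\qquad \varphi_t=\tfrac12(\ln n)_{xx}+\frac{\eta_x^2}{4n^2}-u^2+2vsu-2\eta. \tag{6}
$$

The first relation in (6) also holds across the origin, since $\varphi$ is continuous.

The absorber destroys both mass and momentum, but one combination of them survives. In the sense of distributions on the *whole* line,

$$
\big(q+(\kappa-v)s\eta\big)_t+\Big(|w_x|^2-\eta^2-\operatorname{Im}\bar ww_t+2(\kappa-v)(sq-v\eta)\Big)_x=0. \tag{7}
$$

To see this, note that $\omega=e^{i(\kappa-v)|x|}w$ belongs to $H^2_{\rm loc}(\mathbb R)$ and solves $i\omega_t=-\omega_{xx}+2i\kappa s\omega_x+(2\eta+\kappa^2-v^2)\omega$, with no δ-term. Insert this equation in the last term of the identity

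$$
\partial_t\operatorname{Im}\bar\omega\omega_x=\partial_x\operatorname{Im}\bar\omega\omega_t+2\operatorname{Im}\bar\omega_t\omega_x .
$$

The discontinuous term $2i\kappa s\omega_x$ drops out, and the rest is a total derivative. Returning to $w$ gives (7).

## III. The main results

### A. Stable and unstable perfectly absorbed flows

We call a flow $W$ *orbitally stable* if all data sufficiently close to $W$ in $d_2$ generate global solutions for which $\sup_{t\ge0}\inf_\vartheta d_2(w(t),e^{i\vartheta}W)$ is as small as we please.

**Theorem 1.** *Let $\gamma>0$. A perfectly absorbed flow is orbitally stable if and only if it has constant amplitude and $\gamma<\sqrt2R$.*

*For each of the other flows there are $\delta_0,C>0$ with the following property. For every $\varepsilon\in(0,1]$ there is a smooth compactly supported perturbation, of size $O(\varepsilon)$ in every Sobolev space, such that*

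$$
\inf_{X,\vartheta}\,d_1\big(w(\cdot+X,t),e^{i\vartheta}W\big)\ge\delta_0
$$

*at some time $t\le C\varepsilon^{-6}$.*

Theorem 1 follows from Theorems 3 and 4 below. We first show that the instability of the dips is not caused by an eigenvalue.

### B. Spectral stability of absorbed and lasing dips

We call $\lambda$ an *unstable eigenvalue* if $\operatorname{Re}\lambda>0$ and the linearization of (2) has a bounded solution proportional to $e^{\lambda t}$.

**Theorem 2.** *An absorbed dip ($\kappa>0$) has no unstable eigenvalue. A lasing dip ($\kappa<0$) has none if $|\kappa+v|\ge2$. If $|\kappa+v|<2$, a lasing dip has exactly one, namely*

$$
\lambda_*=|\kappa-v|\sqrt{4-(\kappa+v)^2}. \tag{8}
$$

In the units of Eq. (1), this growth rate is $|\gamma R^2-J|\sqrt{8R^6-(\gamma R^2+J)^2}/(4R^4)$.

*Proof.* Let $b=p'=a^2-p^2$. On $x<0$, the real and imaginary parts $(g,h)e^{\lambda t}$ of the perturbation satisfy

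$$
\begin{aligned}
-\lambda h&=-g''+2vh'+(6p^2+2v^2-2)g-4pvh,\\
\lambda g&=-h''-2vg'+(2p^2+6v^2-2)h-4pvg .
\end{aligned}
$$

Substitution verifies the known solutions (cf. [11])

$$
g=e^{kx}\Big(k^2-2pk-2b+\frac{2v\lambda}{k}\Big),\qquad h=e^{kx}\lambda\Big(\frac{2p}{k}-1\Big), \tag{9}
$$

where $(\lambda+2vk)^2+k^4-4k^2=0$.

For $\operatorname{Re}\lambda>0$ this quartic has no imaginary roots. Taking $\lambda$ large shows that two roots lie in the right half-plane. Call their sum $2y$ and their product $P$; both are analytic in $\lambda$. Put $r=y^2-a^2$. Comparing coefficients in the factorization $(k^2-2yk+P)(k^2+2yk+\lambda^2/P)$ gives

$$
P=2r+v\lambda/y,\qquad \lambda^2(r+1)=4y^2r^2 .
$$

In particular $r\ne0$. The functions $z=2yr/\lambda$ and $\tau=\lambda/P$ are analytic and nonzero, and they satisfy

$$
z^2=y^2+v^2=r+1,\qquad \tau=\frac{y}{z+v}=\frac{z-v}{y}.
$$

On the positive $\lambda$-axis we have $r>0$, by continuity from large $\lambda$. There $\lambda=2(z^2-1)\sqrt{1-v^2/z^2}$ is an increasing bijection from $z>1$ to $\lambda>0$.

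We claim that the unstable eigenvalues are exactly the zeros of the Evans function

$$
E(z)=2(z^2-1)+\kappa^2-v^2+2\Big(\kappa z-\frac vz\Big). \tag{10}
$$

The determinants below are analytic in $\lambda$, so it suffices to compute them for real $\lambda>0$.

*The left half-line.* Reduce (9) modulo $k^2-2yk+P$. The coefficients of $k$ and of $1$ are two solutions that decay at $-\infty$. From now on $p$, $b$ and $n=1-b$ denote values at $x=0$, and $e=y-p$. The two coefficients at $x=0$ are

$$
\begin{aligned}
g&:\ \big(2(z\tau-p),\ 4vy\tau-P-2b\big), & h&:\ \tau\,\big(-2p,\ 4py-P\big),\\
g'&:\ \big(4(ye-b)-P,\ 4pb-2P(z\tau-p)\big), & h'&:\ \tau\,\big(-P-2b,\ 2pP+4by\big).
\end{aligned}
$$

Write $\wedge$ for the determinant of two such pairs, and let $\Gamma(p)=e(ye-b)$. Then

$$
\begin{aligned}
g\wedge h&=-4\tau\Gamma,\\
g'\wedge h&=\tau(8p\Gamma-\lambda^2),\\
h'\wedge h&=\tau(2\lambda e^2+v\lambda^2/y),\\
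g\wedge g'&=\tau(v\lambda^2/y-2\lambda e^2-8v\Gamma),\\
g\wedge h'&=\tau\big(\lambda^2-8(y+p)\Gamma+8be^2-4b^2\big).
\end{aligned}
$$

The first formula holds at any $x$, up to the factor $e^{2yx}$. Since $\Gamma(-a)=y(y+a)^2\neq0$, the two solutions are independent and span the bounded ones.

Where $\Gamma\ne0$, these formulas say that $U=g+ih$ obeys $U'=(m_1+im_2)U+(m_3+im_4)\bar U$ at $x=0$, with

$$
m_1=y+\frac{b^2-2be^2}{2\Gamma},\quad m_2=-v-\frac{\lambda e^2}{2\Gamma},\quad m_3=-2p-m_1+\frac{\lambda^2}{4\Gamma},\quad m_4=v-\frac{v\lambda^2}{4y\Gamma}.
$$

*Matching for $v\ne0$.* The conditions at the origin say that the relative perturbation $\xi=U/W$ is $C^1$. On the left, $\xi'=N(p)\xi$, where, with $f=p-iv$,

$$
N(p)\xi=(m_1+im_2-b/f)\,\xi+(m_3+im_4)(\bar f/f)\,\bar\xi .
$$

Reflection maps the right half of (3) to a left half with $p$ replaced by $-p$. Thus the matching condition is $(N(p)+N(-p))\xi=0$.

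Write the even part of $N$ in $p$ as $(l_1+il_2)\xi+(l_3+il_4)\bar\xi$. Its determinant is $l_1^2+l_2^2-l_3^2-l_4^2$. We have

$$
\Gamma(\pm p)=y(r+2p^2)\mp p(2y^2-b),\qquad \Theta:=\Gamma(p)\Gamma(-p)=A-B,
$$

with $A=y^2r^2$ and $B=p^2b^2$. The odd part of $m_1$ is $pb^2(p^2-b/2)/\Theta$, and the even part of $e^2/\Gamma$ is $yr(r+b)/\Theta$. Using $v=\kappa n$ and $\lambda=2yr/z$, we obtain

$$
\begin{aligned}
\Theta l_1&=yr\big(r^2+p^2r-\tfrac12b^2\big), & \Theta l_2&=-\kappa\Theta-A(r+b)/z,\\
\Theta l_3&=yr\Big(nr+\frac{(p^2-v^2)b^2}{2n}-\frac{v^2r}{z^2}\Big), & \Theta l_4&=\kappa B-vA/z^2 .
\end{aligned}
$$

Introduce

$$
\nu_1=r^2+(p^2+n)r-\frac{v^2b^2}{n}-\frac{v^2r}{z^2},\qquad \nu_2=\kappa+\frac{r+b}{z}-\frac v{z^2}.
$$

Factoring $l_1^2-l_3^2$ and $l_2^2-l_4^2$ gives

$$
\frac{\Theta^2}{A}\,(l_1^2+l_2^2-l_3^2-l_4^2)=\nu_1\Big(\frac A{z^2}-\frac Bn\Big)+\nu_2\Big(A\nu_2+\frac{2vA}{z^2}-2\kappa B\Big).
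$$

Now substitute $B=A-\Theta$ and use the identity

$$
\nu_1\Big(\frac1{z^2}-\frac1n\Big)+\nu_2\Big(\nu_2+\frac{2v}{z^2}-2\kappa\Big)=-\frac{\Theta}{nz^2},
$$

which follows from $r+b=z^2-n$ and $\Theta=(r+b)(r^2+p^2r-p^2b)$. The right-hand side becomes

$$
\Theta\Big(\frac{\nu_1}{n}+2\kappa\nu_2-\frac{A}{nz^2}\Big)=\Theta E .
$$

The full $4\times4$ matching determinant is the product of $\det(N(p)+N(-p))=4AE/\Theta$ and the two determinants $-4\tau\Gamma(\pm p)/n$. It therefore equals $64\tau^2AE/n^2$ up to sign. By analyticity this holds for all $\operatorname{Re}\lambda>0$, including the zeros of $\Theta$. Since $\tau A\ne0$, the claim follows.

*The black soliton.* Here $p=v=0$ and $z=y$, and perturbations split by parity. An odd mode would require $\Gamma=yr=0$, which is impossible. An even mode requires $U'(0^-)=i\kappa U(0)$, that is,

$$
0=\det\begin{pmatrix}r/y&y+\kappa\\-y-\kappa&y-y/r\end{pmatrix}=E(y).
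$$

*The zeros of $E$.* Multiplying out (10) gives

$$
E(z)E(-z)=\lambda^2-(\kappa-v)^2\big(4-(\kappa+v)^2\big).
$$

Hence the only possible unstable eigenvalue is the real number (8), and it requires $|\kappa+v|<2$. It corresponds to some $z>1$.

If $\kappa>v\ge0$, every term of (10) is positive for $z>1$, so there is no eigenvalue. If $\kappa<v\le0$ and $|\kappa+v|<2$, then $E(1)=(\kappa-v)(\kappa+v+2)<0$, while $E\to+\infty$ as $z\to\infty$. So the eigenvalue exists. ∎

### C. Instability of dips and of sonic and supersonic flows

Fix $\Lambda>1$. Let $\mathcal U_\Lambda$ be the set of $w\in\mathcal X$ with $H[w]\le\Lambda$ and $|w|\ge1/\Lambda$. Let $\mathcal V_\Lambda$ be the set of $w\in\mathcal X$ with $H[w]\le\Lambda$ such that, for some $X$ and $\vartheta$,

$$
|w-e^{i\vartheta}\tanh(x-X)|\le\tfrac1{50}\ \text{ for }|x-X|\le2,\qquad |w|\ge\tfrac12\ \text{ for }|x-X|\ge1 .
$$

Put $c_\pm=2(v\pm1)$. These are the inward speeds of the two sound waves. Fix a smooth $\beta\ge0$ supported in $(c_+-1,c_+)$ with $\int\beta=1$.

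**Theorem 3.** *Let $\kappa>0$ and $v\ge0$, and assume that $v\neq\kappa$ or $v=\kappa\ge1$. Take any $w_0\in\mathcal X$, $\Lambda>1$ and $\varepsilon\in(0,1]$. For all sufficiently large $T$, the solution with datum*

$$
\big(1+\varepsilon T^{-1/2}\beta(x/T)\big)\,w_0(x) \tag{11}
$$

*stays neither in $\mathcal U_\Lambda$ nor in $\mathcal V_\Lambda$ throughout $[0,T]$. If $w_0$ is a perfectly absorbed flow, $T=C\varepsilon^{-6}$ suffices, with $C$ independent of $\varepsilon$.*

This implies the instability part of Theorem 1. For $w_0=W$, the perturbation in (11) is $O(\varepsilon)$ in every Sobolev norm. Moreover, for large $\Lambda$, all states of $\mathcal X$ that are $d_1$-close to a translated and rotated copy of $W$ lie in $\mathcal U_\Lambda$, or in $\mathcal V_\Lambda$ if $W$ is the black soliton.

*Proof.* Suppose first that the solution stays in $\mathcal U_\Lambda$ on $[0,T]$. In particular, it exists on that interval. Then $\eta,\eta_x,q,u$ and $w_x$ are bounded in $L^2$, with constants independent of $T$ and $\varepsilon$.

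Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $1\le L\le T$, define

$$
\chi_\pm(x,t)=\chi\Big(\frac{|x|-c_\pm(T-t)}{L}\Big),\qquad\text{so that}\qquad \partial_t\chi_\pm=c_\pm s\,\partial_x\chi_\pm .
$$

If $c_\pm\ge0$, then $\chi_\pm=1$ on $|x|\le L$ for all $t\le T$. We set

$$
\ell(t)=\begin{cases}\displaystyle\int\chi_+\Big(q+(\kappa-v)s\eta-(1+\kappa-v)u\Big)dx, & v\neq\kappa,\\[3mm]
\displaystyle\int\Big(\chi_+(u-s\eta)+\chi_-(u+s\eta)\Big)dx, & v=\kappa\ge1 .\end{cases}
$$

In the first case we differentiate using (6) and (7), both valid across the origin. In the second case we use (6) and the mass law in (4). This is legitimate because $c_-\ge0$, so the weight $\chi_+-\chi_-$ of $\eta$ vanishes near the origin. In neither case does the absorber contribute.

Since $q-u=\eta u$ is quadratic, Eqs. (4)–(7) give the following linear parts of the densities and fluxes:

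| Density | Linear part of the density | Linear part of the flux |
|---|---|---|
| $q+(\kappa-v)s\eta-(1+\kappa-v)u$ | $-(\kappa-v)(q-s\eta)$ | $(\kappa-v)\big(c_+s(q-s\eta)+\tfrac12\eta_{xx}\big)$ |
| $u\mp s\eta$ | $q\mp s\eta$ | $-c_\pm s(q\mp s\eta)-\tfrac12\eta_{xx}$ |

The derivative $\dot\ell$ is a sum of integrals of $\partial_x\chi_\pm\,(c_\pm s\cdot\text{density}+\text{flux})$. By the table, all linear terms without derivatives cancel.

Two kinds of terms remain. The terms $\eta_{xx}$ and $(\ln n)_{xx}$ contribute $O(L^{-3/2})$ after one integration by parts. The terms $\eta u$, $\eta^2$, $u^2$, $\eta_x^2/n^2$ and $|w_x|^2$ are bounded in $L^1$ and contribute $O(L^{-1})$. Thus $|\dot\ell|\le C/L$.

At $t=T$ the weights are supported in $|x|\le2L$, so $|\ell(T)|\le C\sqrt L$ by the Cauchy–Schwarz inequality. Choosing $L=T^{2/3}$, we obtain

$$
|\ell(0)|\le C\sqrt L+CT/L\le 2C\,T^{1/3}. \tag{12}
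$$

We now evaluate $\ell(0)$ on (11). The datum $w_0$ itself contributes $o(\sqrt T)$, being the integral of fixed $L^2$ functions against bounded weights supported in an interval of length $O(T)$. If $w_0$ is a stationary flow, these functions are integrable and the contribution is $O(1)$.

On the support of $\beta(x/T)$ we have $\chi_+=1$ and $\chi_-=0$ at $t=0$. The real factor in (11) leaves $u$ unchanged. It changes $\int q$ by $O(1)$ and $\int\eta$ by $2\varepsilon\sqrt T+O(1)$. Therefore it adds to $\ell(0)$ the amount

$$
2(\kappa-v)\,\varepsilon\sqrt T+O(1)\quad(v\ne\kappa),\qquad -2\varepsilon\sqrt T+O(1)\quad(v=\kappa).
$$

This contradicts (12) for large $T$. For a stationary flow, the contradiction occurs once $T\ge C\varepsilon^{-6}$ with $C$ large.

Suppose next that the solution stays in $\mathcal V_\Lambda$, where $w$ may vanish. Take a smooth $\zeta:\mathbb R\to[0,1]$ with $\zeta(n)=1$ for $n\le1/8$ and $\zeta(n)=0$ for $n\ge1/4$. Define

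$$
\tilde w(x,t)=w(x,t)+i\zeta(n(x,t))\,w(x+1,t).
$$

Then $\tilde w=w$ outside the core $|x-X|<1$. We also have $|\tilde w|\ge1/4$ everywhere. Indeed, where $n<1/4$ we have $|x-X|<0.58$, and $e^{-i\vartheta}\tilde w$ lies within $0.04$ of $\tanh(x-X)+i\zeta\tanh(x+1-X)$. Its imaginary part exceeds $1/4$ if $n\le1/8$, and its real part exceeds $1/4$ in modulus otherwise.

Replace $\varphi$ by a continuous argument $\tilde\varphi$ of $\tilde w$, and $u$ by $\tilde\varphi_x$. The first relation in (6) still holds, and $\tilde\varphi_x$ is bounded in $L^2$.

At each fixed time, split the integral for $\dot\ell$ with a smooth cutoff equal to $1$ on the core and supported in $|x-X|\le2$. The outer part is estimated as before, and derivatives of the cutoff add $O(1/L)$.

In the inner part, the test function has $H^1$ norm $O(1/L)$, and all terms are bounded in $H^{-1}(X-2,X+2)$. For $\tilde\varphi_t=\operatorname{Im}(\tilde w_t/\tilde w)$, this holds because $w_t$ is bounded in $H^{-1}$ by (2), and it and its translate are multiplied by coefficients bounded in $H^1_{\rm loc}$.

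Hence (12) remains valid. The evaluation of $\ell(0)$ is unchanged, since the initial core lies outside the support of the perturbation for large $T$. ∎

No smallness of $\Lambda$ was used. If the flow has no zeros, suitable small perturbations therefore either drive the energy above any prescribed level or drive the amplitude below any prescribed level.

### D. Stability of subsonic constant-amplitude flows

Let $0<v=\kappa<1$, so that $a^2=1-\kappa^2$ and $w\in H^2_{\rm loc}(\mathbb R)$. Near $W=1$, the distance $\inf_\vartheta d_2(w,e^{i\vartheta})$ is equivalent to

$$
\mathcal N=\|\eta\|_{H^2}+\|u\|_{H^1}.
$$

We also introduce the local energy

$$
\mathcal M=\int e^{-a|x|}(\eta_x^2+\eta^2+u^2)\,dx .
$$

**Theorem 4.** *If $\mathcal N(0)$ is small enough, the solution is global and*

$$
\sup_{t\ge0}\mathcal N(t)^2+\int_0^\infty\mathcal M(t)\,dt\le C\,\mathcal N(0)^2 .
$$

*Moreover, $e^{-i\varphi(0,t)}w(\cdot,t)\to1$ in $C^1_{\rm loc}(\mathbb R)$ as $t\to\infty$.*

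*Proof.* We construct a Lyapunov functional from five pieces. It suffices to compute for regular solutions, since the integrated inequality passes to the limit. We assume that $\mathcal N$ is small, and a subscript $0$ denotes the value at $x=0$.

Put $j=nu-\kappa s\eta$. For $x\ne0$, Eq. (4) becomes

$$
\eta_t=-2j_x,\qquad j_t=-\Pi_x,\qquad \Pi=|w_x|^2-n\varphi_t-2\kappa s\,nu+2\kappa^2\eta-\eta^2 .
$$

At the origin, only the explicit factors $s$ are discontinuous.

*Two energies.* Since $w_t=2\kappa sw_x-i(-w_{xx}+2\eta w)$, we have

$$
\dot H=2\kappa\int s\,(\eta^2-|w_x|^2)_x\,dx=4\kappa\,(|w_x|^2-\eta^2)_0. \tag{13}
$$

The functional $G=H-2\kappa\int s\eta u\,dx$ has variational derivatives $-\varphi_t$ with respect to $\eta$ and $2j$ with respect to $u$. Hence

$$
\dot G=2\int(j\varphi_t)_x\,dx=4\kappa\,(\eta\varphi_t)_0, \tag{14}
$$

where the integral is taken over the two half-lines. Because $\kappa<1$, $G$ is equivalent to $\|\eta\|_{H^1}^2+\|u\|_{L^2}^2$.

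*A higher-order energy.* Define

$$
F=\int\Big(|w_t|^2+2j^2-\tfrac12\eta_x^2-2a^2\eta^2-2\eta^3\Big)dx .
$$

Differentiating (2) in time and using the equation for $j$, we find

$$
\frac d{dt}\int|w_t|^2=-4\kappa|w_t|_0^2-4\int n\varphi_t\eta_t,\qquad \frac d{dt}\int2j^2=4[j\Pi]-2\int\Pi\eta_t .
$$

Equation (5) gives $4n\varphi_t+2\Pi=\eta_{xx}-4a^2\eta-6\eta^2$. Thus the integrals on the right cancel the derivative of the last three terms of $F$. Evaluating the jump, we obtain

$$
\dot F=-4\kappa\Big(|w_t|^2+4n^2u^2+2\eta\big(|w_x|^2-n\varphi_t+2\kappa^2\eta-\eta^2\big)\Big)_0 .
$$

Set

$$
D=F+(4\kappa-2)G,\qquad Z=(\varphi_t-2\kappa\eta)_0,\qquad \mathcal R=\mathcal M+Z^2+(\eta^2+\eta_t^2+|w_x|^2)_0 .
$$

Since $|w_t|^2=\eta_t^2/(4n)+n\varphi_t^2$, Eq. (14) gives

$$
\dot D=-\kappa\big((\eta_t)_0^2+4Z^2+16u_0^2\big)+O(\mathcal N\mathcal R). \tag{15}
$$

The quadratic part of $D$ is

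$$
\int\big(j_x^2+\varphi_t^2+4\kappa j^2-(1-\kappa)\eta_x^2-4(1-\kappa)a^2\eta^2\big)dx,
$$

with $j$ and $\varphi_t$ linearized and $j_x$ taken on $x\neq0$. Using $\int\eta\eta_{xx}=-\int\eta_x^2$, we write it as a sum of squares:

$$
D=\int\Big((u_x-\kappa s\eta_x)^2+\big(\tfrac12\eta_{xx}+2\kappa(su-\eta)\big)^2+(1-\kappa)\eta_x^2+4\kappa(u-s\eta)^2\Big)dx+O(\mathcal N^3). \tag{16}
$$

*A virial.* Let $\theta(x)=\int_0^xe^{-a|x'|}dx'$ and $V=\int\theta\,\eta u\,dx$. Since $\eta u=q-u$, Eqs. (4) and (6) give

$$
(\eta u)_t+(|w_x|^2-\eta\varphi_t-\eta^2)_x=0 .
$$

Insert (6) and integrate the term $(\ln n)_{xx}$ by parts. This yields

$$
\dot V=\int\theta'\Big(\tfrac34\eta_x^2+(u-\kappa s\eta)^2+a^2\eta^2\Big)dx+\tfrac12\int\theta''\eta\eta_x\,dx+O(\mathcal N\mathcal M).
$$

We have $|\theta''|=a\theta'$ and $\tfrac12a|\eta\eta_x|\le\tfrac14\eta_x^2+\tfrac14a^2\eta^2$. Hence, for some $c_0>0$,

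$$
\dot V\ge c_0\mathcal M. \tag{17}
$$

*Control of the density at the absorber.* Let $\rho=e^{-2a|x|}$, so that $\rho''=4a^2\rho-4a\delta$. From (4), (6) and the trace bound $\eta_0^2\le C\mathcal M$, we get

$$
\begin{aligned}
\frac d{dt}\int\rho\,su&=-2(\varphi_t)_0-4a^2\eta_0+4a\kappa\int\rho\,(su-\kappa\eta)+O(\mathcal M),\\
\frac d{dt}\int\rho\,\eta&=-4\kappa\eta_0-4a\int\rho\,(su-\kappa\eta)+O(\mathcal M).
\end{aligned}
$$

The integrals cancel for $I=\int\rho\,(su+\kappa\eta)\,dx$, and so

$$
\dot I=-4(1+\kappa)\eta_0-2Z+O(\mathcal M),\qquad I^2\le C\mathcal M. \tag{18}
$$

*The Lyapunov functional.* For $\epsilon,K>0$, define

$$
\mathcal L=KD+G+I\eta_0-\epsilon\,(H+V).
$$

Combining (13)–(15), (17) and (18), we obtain

$$
\begin{aligned}
\dot{\mathcal L}\le{}&-\kappa K\big((\eta_t)_0^2+4Z^2\big)-4\big((1-\kappa)(1+2\kappa)-\kappa\epsilon\big)\eta_0^2-4\kappa\epsilon|w_x|_0^2-\epsilon c_0\mathcal M\\
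&+(4\kappa-2)\eta_0Z+I\,(\eta_t)_0+C_K\,\mathcal N\mathcal R .
\end{aligned}
$$

Choose $\epsilon$ small, then $K$ large, and then restrict $\mathcal N$ to be small. Young's inequality absorbs the second line and gives $\dot{\mathcal L}\le-c\mathcal R$.

The same choices make $\mathcal L$ coercive. For small $\epsilon$ we have $\epsilon|H+V|\le G/4$. The bound $\eta_0^2\le\|\eta\|_{L^2}\|\eta_x\|_{L^2}$ gives

$$
|I\eta_0|\le G/4+C\|\eta_x\|_{L^2}^2 .
$$

By (16), $KD$ absorbs the last term for large $K$. Together with $G$, it also controls $u_x$ and $\eta_{xx}$. Hence $c\mathcal N^2\le\mathcal L\le C\mathcal N^2$.

A continuity argument now gives the stated estimate and global existence. Finally, $\dot{\mathcal M}$ is bounded, as one sees by moving one $x$-derivative off $\eta_{xt}$ and $u_t=\varphi_{xt}$. Since $\mathcal M$ is integrable in time, it tends to zero. Interpolation with the bound on $\mathcal N$ shows that $\eta$, $\eta_x$ and $u$ tend to zero locally uniformly. ∎

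## IV. Conclusion

We have classified the flows perfectly absorbed by an imaginary δ-potential according to their nonlinear stability. Constant-amplitude flows with $\gamma<\sqrt2R$ are orbitally stable and are restored locally after a small disturbance. All other flows, including the asymmetric ones of [6], are orbitally unstable, although none has a growing eigenmode. Lasing dips have a single unstable eigenvalue, given by (8), when $|\gamma R^2+J|<2\sqrt2R^3$, and none otherwise.

The destabilizing perturbations are long, weak and asymmetric sound pulses. They do not fit in a fixed finite box, so Theorem 1 does not conflict with the simulations of [5]. Our proof does not describe the state reached after the instability, and we do not claim that the time $\varepsilon^{-6}$ is optimal. It remains open whether perturbations of fixed support also destabilize the dips, and whether Theorem 4 holds for the weaker distance $d_1$.
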